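# Local flatness and curvature exponents of planar self-similar sets: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Pokorný and Winter states that a planar self-similar set with the open set condition is locally flat if and only if one of its curvature scaling exponents is smaller than its dimension. We show by an explicit example that one implication is false as stated. We give a short proof of all the other implications, and of the remaining one for exactly those sets for which it is true. With Pokorný and Winter's average exponent, the same proof gives the whole theorem with no additional hypothesis.

## 1. Introduction

For a nonempty compact set $F\subset\mathbb R^2$, let $d_F$ be the distance to $F$, let $F_t=\{d_F\le t\}$, and let $|F_t|$ be its area. For almost every $t>0$, the set $F_t$ has curvature measures $C_0(F_t,\cdot)$ and $C_1(F_t,\cdot)$. We write $C_k^{\rm var}$ for the total variation and $C_k^+$ for the positive part, and omit the second argument for total masses. The *scaling exponents* and *average scaling exponents* of [PW] are

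$$s_k(F)=\inf\{s\ge0:\ C_k^{\rm var}(F_t)=O(t^{k-s})\text{ as }t\to0\text{ outside a null set}\},$$

$$a_k(F)=\inf\Big\{s\ge0:\ \int_0^1t^{s-k-1}C_k^{\rm var}(F_t)\,dt<\infty\Big\}.$$

(For $a_k$, [PW] require the integral over $[\delta,1]$ to be $o(|\ln\delta|)$. Summing over dyadic intervals shows that the infimum is the same.)

Throughout, $K=\bigcup_{i=1}^N S_iK\subset\mathbb R^2$ is the attractor of $N\ge2$ contracting similarities with ratios $r_i$, and $D=\dim_MK$. We assume the open set condition (OSC): for some nonempty open set $O$, the sets $S_iO$ are disjoint subsets of $O$.

The set $K$ is *locally 1-flat* if every disc centred on $K$ contains a closed square $Q$ such that $Q^\circ\cap K\neq\emptyset$ and $K\cap Q$ is similar to $[0,1]\times Y$ for some $Y\subset\mathbb R$. It is *locally 2-flat* if one can always take $Y=[0,1]$. It is *locally flat* if either property holds.

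### The known result

Theorem 6.1 of [PW] asserts that $\min(s_0(K),s_1(K))<D$ if and only if $K$ is locally flat. More precisely, it asserts part (i) of Theorem 1 below, together with

$$\text{if }D<2,\text{ then}\qquad s_0(K)<D\iff K\text{ is locally 1-flat}.\tag{$*$}$$

The proof in [PW] is the only one I know of. It passes through nearly twenty auxiliary statements. It uses curvature-direction measures, a classification of the connected components of $K$, a separate computation for subsets of a line, a covering by rectangles, and a convergence theorem for curvature measures.

### What is new

**Theorem 1.**

**(i)** $s_1(K)<D\iff K$ is locally 2-flat $\iff D=2$. If $D<2$, then $s_1(K)=D$.

**(ii)** Let $D<2$. Then $a_0(K)<D$ if and only if $K$ is locally 1-flat. Otherwise $a_0(K)=D$.

**(iii)** Let $D<2$. Then $s_0(K)<D$ if and only if $K$ is locally 1-flat and the Euler characteristic satisfies

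$$\chi(K_t)\ge-t^{-\gamma}\quad\text{for some }\gamma<D\text{ and almost all small }t.\tag{H}$$

For locally 1-flat $K$, condition (H) follows from the usual curvature bound [PW, (1.4)]. That bound says that, for some $a>1$, the numbers $C_0^{\rm var}(K_t,B(y,at))$ are bounded uniformly over $y\in K$ and almost all small $t$.

**Theorem 2.** There is a locally 1-flat self-similar set satisfying OSC with $D=\log_36<2$ and $s_0(K)=\infty$.

Thus **the implication "$\Leftarrow$" in $(*)$ is false as stated**. Its proof, in [PW, Proposition 6.6], ends with the inequality $s_0(L)\le\dim_ML$ for an auxiliary self-similar set $L$, and this inequality does not hold in general.

Parts (i) and (iii) prove the stated theorem for every $K$ for which it is true. Parts (i) and (ii) give the unconditional characterization

$$K\text{ is locally flat}\iff\min(a_0(K),s_1(K))<D.$$

The simplification comes from integrating over the radius and studying the level curves of $d_K$, instead of the topology of $K$.

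- If $a_0(K)<D$, one scaling inequality forces the level curves near a point of $K$ to be straight. Level curves cannot cross, so self-similarity makes them parallel.
- If $K$ is locally flat, all curvature lies near a set of smaller dimension, and averaged curvature is bounded by area.

### Credit

Deleting one map to lower the dimension (Lemma 5) is an idea from [PW]. Replicating curvature found inside $O$ goes back to Winter [W, Theorem 2.3.8]. The set in Lemma 4 is a variant of the central open set of [BHR]. The equality $s_1=D$ for $D<2$ is due to Rataj and Winter [RW].

Lemma 3 rests on a differential inequality of the kind introduced by Fiala and Hartman (see [H]). Guillaume [G] recently proved closely related integrated bounds for the number of holes of $F_t$, and showed that they fail at a fixed radius. The accumulation of holes in Theorem 2 is the mechanism of the Cantor dust example of Rataj and Zähle [RZ2, Example 4.2].

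The proofs below use only the standard facts of Section 2, and no result of [PW].

## 2. Standard facts

**Parallel sets.** Put $\Gamma_t(F)=\{d_F=t\}$ and $P_F(t)=\mathcal H^1(\Gamma_t(F))$. Almost every $t>0$ is a regular value of $d_F$ [Fu]. For such $t$, the set $A=\{d_F\ge t\}$ has positive reach, and $\Gamma_t(F)$ is a compact Lipschitz 1-manifold that bounds both $A$ and $F_t$. By definition, $C_0(F_t,\cdot)=-C_0(A,\cdot)$, where the latter is Federer's curvature measure. It is carried by $\Gamma_t(F)$. Also $2C_1^{\rm var}(F_t)=P_F(t)$.

The following hold for regular $t$.

**(F1)** $C_0$ is locally determined and invariant under similarities. It is weakly continuous in $t$, so $t\mapsto C_0^{\rm var}(F_t,W)$ is measurable for open $W$ [Z].

**(F2)** *Steiner and Gauss–Bonnet formulas* [Fe, RZ1]. For small $h>0$, we have $|A_h\setminus A|=hP_F(t)-\pi h^2C_0(F_t)$. Moreover, $C_0(F_t)=\chi(F_t)$, the number of components minus the number of holes.

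**(F3)** *The curvature is at most $1/t$*: $\ 2\pi t\,C_0^+(F_t,\cdot)\le\mathcal H^1(\Gamma_t(F)\cap\cdot)$.

**(F4)** For open $W$, we have $C_0^{\rm var}(F_t,W)=0$ if and only if $\Gamma_t(F)\cap W$ is locally a straight segment.

For convenience, the appendix derives (F3) and (F4) from the definition.

By the coarea formula, $V(t):=|F_t|=|F|+\int_0^tP_F$. Kneser's inequality [K] states that $V(\lambda b)-V(\lambda a)\le\lambda^2(V(b)-V(a))$ for $0<a<b$ and $\lambda\ge1$. Hence $V'(\lambda a)\le\lambda V'(a)$ whenever both derivatives exist. This gives:

**(F5)** $P_F(t)=t\,g(t)$ for almost all $t$, where $g\ge0$ is nonincreasing on $(0,\infty)$.

**Self-similar sets.** For a word $w$, let $S_w$ be the corresponding composition and $r_w$ its ratio.

**(S1)** Under OSC, $K\subset\overline O$, $\ \sum r_i^D=1$, and $|K_t|=t^{2-D+o(1)}$ [Fa, §9.2].

**(S2)** $O$ can be chosen to meet $K$, and we choose it so. If $D=2$, then $K^\circ\ne\emptyset$ [S, Theorem 2.2 and Corollary 2.3].

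**(S3)** If $X$ is bounded, every open set meeting $K$ contains some $S_wX$. (Take a long initial part of the address of a point of $K$ in that open set.)

We abbreviate $d=d_K$ and $\Gamma_t=\Gamma_t(K)$.

## 3. Three lemmas

**Lemma 3.** For every nonempty compact $F\subset\mathbb R^2$, almost every $t>0$, and every $\varepsilon>0$,

$$P_F(t)\le\frac{2|F_t|}{t}\qquad\text{and}\qquad\int_\varepsilon^{2\varepsilon}C_0^{\rm var}(F_t)\,\frac{dt}t\le\frac{|F_\varepsilon|}{\varepsilon^2}.$$

*Proof.* By (F5), $|F_t|\ge\int_0^t\rho\, g(\rho)\,d\rho\ge t^2g(t)/2$ for all $t$. This gives the first inequality.

Almost every $t$ is regular, satisfies $P_F(t)=tg(t)$, and is a point of differentiability of $g$. Fix such a $t$. Since $A_h\setminus A\subset\{t-h\le d_F<t\}$, (F2) gives

$$hP_F(t)-\pi h^2C_0(F_t)\le\int_{t-h}^t\rho\, g(\rho)\,d\rho=hP_F(t)-\tfrac12h^2\big(g(t)+tg'(t)\big)+o(h^2).$$

Thus $2\pi C_0(F_t)\ge g(t)+tg'(t)$. By (F3), $2\pi C_0^+(F_t)\le g(t)$. As $C_0^{\rm var}=2C_0^+-C_0$, we obtain

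$$2\pi\,C_0^{\rm var}(F_t)\le g(t)-tg'(t).$$

Divide by $t$ and integrate, using that $g$ is nonnegative and nonincreasing:

$$\int_\varepsilon^{2\varepsilon}C_0^{\rm var}(F_t)\,\frac{dt}t\le\frac{\ln2+1}{2\pi}\,g(\varepsilon)\le\frac{g(\varepsilon)}2\le\frac{|F_\varepsilon|}{\varepsilon^2}.\tag{1}$$

∎

In particular, $C_0^{\rm var}(K_t)$ is locally integrable on $(0,\infty)$, so $a_0(K)\le s_0(K)$. Summing (1) over dyadic intervals and using (S1) gives $a_0(K)\le D$.

**Lemma 4.** The open set $U=\{x:\ d(x)<\min(1,\operatorname{dist}(x,O^c))\}$ meets $K$. The sets $S_iU$ are disjoint subsets of $U$, and

$$d(S_wx)=r_w\,d(x)\qquad\text{for all }x\in U\text{ and all words }w.\tag{2}$$

*Proof.* We have $K\cap O\subset U\subset O$. So $U$ meets $K$ and the $S_iU$ are disjoint.

Let $x\in U$. The closed disc of radius $r_id(x)$ about $S_ix$ lies in $S_iO$. It therefore misses $S_jK\subset\overline{S_jO}$ for $j\ne i$. Hence $d(S_ix)=\operatorname{dist}(S_ix,S_iK)=r_id(x)$. The same disc lies in $O$, so $S_ix\in U$. Now iterate. ∎

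**Lemma 5.** Let $G\subset K$ satisfy $S_iG\subset G$ for all $i$, and $S_uK\subset G$ for some nonempty word $u$. Then there are $\sigma\in(0,D)$ and a nonempty compact set $L$ such that

$$K\setminus G\subset L\subset K\qquad\text{and}\qquad|L_t|=O(t^{2-\sigma})\quad(t\to0).$$

*Proof.* The maps $S_w$ with $|w|=|u|$ generate $K$ and satisfy OSC. Let $L$ be the attractor of those with $w\ne u$. Their ratios satisfy $\sum r_w^D<1$, so $\dim_ML<D$ by (S1). (If only one map remains, $L$ is a point.) A point of $K\setminus L$ has an address containing the block $u$, so it lies in some $S_vS_uK\subset G$. ∎

## 4. Proof of Theorem 1

### Step 1. Part (i)

A locally 2-flat set contains a square, so $D=2$.

Conversely, let $D=2$. By (S2), $K$ contains a square, so $K$ is locally 2-flat by (S3). Also by (S3), Lemma 5 applies to $G=K^\circ$. A point of $K$ nearest to a point outside $K$ is not interior to $K$, so it lies in $L$. Hence $\Gamma_t\subset\Gamma_t(L)$, and for almost all $t$,

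$$P_K(t)\le P_L(t)\le2|L_t|/t=O(t^{1-\sigma}).$$

Thus $s_1(K)\le\sigma<D$.

Now let $D<2$. The bound $P_K(t)\le2|K_t|/t$ gives $s_1(K)\le D$. If $P_K(t)=O(t^{1-s})$ almost everywhere for some $s<D$, then $|K_t|=\int_0^tP_K=O(t^{2-s})$, contrary to (S1). So $s_1(K)=D$. This proves (i).

From now on $D<2$, so $K$ has empty interior.

### Step 2. If $a_0(K)<D$, then $K$ is locally 1-flat

*There is no curvature in $U$.* Fix $s$ with $a_0(K)<s<D$, and put $f(t)=C_0^{\rm var}(K_t,U)$. Since $f$ vanishes for $t\ge1$, the integral $M=\int_0^\infty t^{s-1}f(t)\,dt$ is finite.

By (2), $K_t\cap S_iU=S_i(K_{t/r_i}\cap U)$. So (F1) and Lemma 4 give $f(t)\ge\sum_if(t/r_i)$ almost everywhere. Integrating,

$$M\ge\Big(\sum_ir_i^s\Big)M.$$

Since $\sum r_i^s>1$, we conclude that $M=0$.

Call $t>0$ *good* if, for every word $w$ including the empty one, $r_wt$ is regular and $f(r_wt)=0$. Almost every $t$ is good, and if $t$ is good then so is every $r_wt$.

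Fix an open disc $B\subset U$ centred at a point $x_0\in K$. For good $t$, the set $\Gamma_t\cap B$ is closed in $B$ and locally straight by (F4). It is therefore a disjoint union of chords of $B$. Call these chords, over all good $t$, *level chords*. Distinct level chords are disjoint.

*All level chords are parallel.* Suppose that the lines through two level chords $J_1,J_2$ cross at a point $z\in\mathbb R^2$. By (S3), choose $w$ with $S_w(B\cup\{z\})\subset B$. By (2), each of the segments $S_wJ_1,S_wJ_2$ lies in a good level set, and hence in a level chord. These two chords have different directions, and both contain $S_wz\in B$. This is a contradiction.

*Conclusion.* Near any point of $B\setminus K$, the function $d$ takes a whole interval of values: move towards a nearest point of $K$. Since $B\setminus K$ is dense in $B$, the level chords are dense in $B$. By continuity, $d$ is constant on every chord of $B$ parallel to them.

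Thus $K\cap B=\{d=0\}\cap B$ is a union of parallel chords. Let $Q\subset B$ be a closed square centred at $x_0$ with a side in their direction. Then $K\cap Q$ is similar to some $[0,1]\times Y$. By (2), so is $K\cap S_wQ=S_w(K\cap Q)$ for every $w$. By (S3), $K$ is locally 1-flat.

### Step 3. If $K$ is locally 1-flat, then $a_0(K)<D$

Take a square $Q$ as in the definition, and Cartesian coordinates in which $K\cap Q=I\times Y$ with $I$ a nondegenerate interval. The set $Q^\circ\cap(I^\circ\times Y)$ is nonempty and relatively open in $K$. By (S3), it contains some $S_uK$.

Since $K^\circ=\emptyset$, the set $Y$ contains no interval. So all segments in $S_uK$ are parallel, and the same is then true of $K$. As $K$ contains a horizontal segment, all segments in $K$ are horizontal.

Let $G$ be the union of all open segments contained in $K$. Then $S_iG\subset G$ and $S_uK\subset G$. Take $L$ and $\sigma$ from Lemma 5. We claim that, for regular $t$,

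$$C_0(K_t,\cdot)\text{ is carried by }\Gamma_t(L).\tag{3}$$

Consider the open set $W=\{d<d_L\}$, and let $e=(1,0)$. If $y\in W$, a point $x\in K$ nearest to $y$ lies in $K\setminus L\subset G$. So for small $|\tau|$ we have $x+\tau e\in K$, and hence $d(y+\tau e)\le d(y)$.

On any compact horizontal segment in $W$, the set where $d$ attains its minimum is therefore both open and closed. So $d$ is constant on that segment. It follows that the 1-manifold $\Gamma_t\cap W$ is locally a horizontal segment, and it carries no curvature by (F4). Outside $W$ we have $d=d_L$, because $L\subset K$. This proves (3).

Given $\varepsilon>0$, put $F=K\cap L_{5\varepsilon}$. For $t\le2\varepsilon$, the sets $K_t$ and $F_t$ coincide in the open set $\{d_L<3\varepsilon\}$, which contains $\Gamma_t(L)$. By (3) and locality, $C_0^{\rm var}(K_t)\le C_0^{\rm var}(F_t)$ for almost all such $t$. Lemma 3 gives

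$$\int_\varepsilon^{2\varepsilon}C_0^{\rm var}(K_t)\,\frac{dt}t\le\frac{|F_\varepsilon|}{\varepsilon^2}\le\frac{|L_{6\varepsilon}|}{\varepsilon^2}=O(\varepsilon^{-\sigma}).$$

Summing over dyadic intervals yields $a_0(K)\le\sigma<D$. Together with Step 2 and the inequality $a_0(K)\le D$, this proves (ii).

### Step 4. Part (iii)

Suppose $s_0(K)<D$. Then $a_0(K)<D$, so $K$ is locally 1-flat by Step 2. Condition (H) holds because $|\chi(K_t)|\le C_0^{\rm var}(K_t)$.

Conversely, let $K$ be locally 1-flat. By (3), (F3) and Lemma 3, for almost all $t$,

$$C_0^+(K_t)\le\frac{P_L(t)}{2\pi t}\le\frac{|L_t|}{\pi t^2}=O(t^{-\sigma}).$$

Therefore

$$C_0^{\rm var}(K_t)=2C_0^+(K_t)-C_0(K_t)=-\chi(K_t)+O(t^{-\sigma}).$$

So (H) gives $s_0(K)\le\max(\gamma,\sigma)<D$.

Finally, let $K$ be locally 1-flat and satisfy the curvature bound. A maximal $(a-1)t$-separated subset of $L$ has $O(t^{-\sigma})$ points, and the discs of radius $at$ about these points cover $\Gamma_t(L)$. By (3), $C_0^{\rm var}(K_t)=O(t^{-\sigma})$ almost everywhere. Hence $s_0(K)<D$ and (H) holds. ∎

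## 5. Proof of Theorem 2

Let $E$ be the middle-third Cantor set, and put

$$T=\{0\}\cup\bigcup_{n\ge0}9^{-n}\big[\tfrac13,1\big],\qquad K=T\times E.$$

*Self-similarity.* The sets $T$ and $T/3$ have disjoint interiors and union $[0,1]$. Also $T=(T/9)\cup[\frac13,1]$. Hence $T$ is the attractor of the five maps

$$\frac x9,\qquad\frac13+\frac x3,\qquad\frac13+\frac x9,\qquad\frac23+\frac x3,\qquad\frac23+\frac x9,$$

and these satisfy OSC with the open set $T^\circ$.

Pair each such map $\varphi$, of ratio $3^{-m}$, with each of the $2^m$ increasing similarities $\psi$ that take $E$ onto one of its level-$m$ pieces. The resulting sixteen homotheties $(x,y)\mapsto(\varphi(x),\psi(y))$ generate $K$ and satisfy OSC with $T^\circ\times(0,1)$. The equation $4\cdot3^{-D}+12\cdot9^{-D}=1$ gives $D=\log_36$.

*Flatness.* The set $T^\circ\times E$ is dense in $K$. Every sufficiently small axis-parallel square centred at one of its points meets $K$ in the product of an interval and a set. So $K$ is locally 1-flat.

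*Curvature.* We have $d(x,y)^2=d_T(x)^2+d_E(y)^2$. Fix $n\ge1$ and put $\tau=9^{-n}$. Then $(\tau,3\tau)$ is a gap of $T$.

Let $J$ be any of the infinitely many gaps of $E$ of half-length $\rho_J\le\tau$. On the boundary of the rectangle $(\tau,3\tau)\times J$ we have $d\le\tau$. At its centre we have $d=(\tau^2+\rho_J^2)^{1/2}$. So the rectangle contains a hole of $K_t$ whenever

$$\tau<t<(\tau^2+\rho_J^2)^{1/2}.$$

These rectangles are disjoint. Hence the number of holes of $K_t$ tends to infinity as $t\downarrow\tau$. The number of components stays bounded, since each contains a disc of radius $\tau$. By Gauss–Bonnet,

$$C_0^{\rm var}(K_t)\ge-\chi(K_t)\longrightarrow\infty\qquad\text{as }t\downarrow9^{-n}\text{ through regular values.}$$

This holds for every $n$. So, whatever $s$ is, $t^sC_0^{\rm var}(K_t)$ is not essentially bounded on any interval $(0,\delta)$. Thus $s_0(K)=\infty$. ∎

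Since $s_1(K)=D$, this locally flat set has no exponent $s_k$ below its dimension.

## 6. Two remarks

1. Step 1 works in $\mathbb R^n$, with Kneser's bound in the form $P_F(t)\le n|F_t|/t$. It shows that $s_{n-1}(K)<D$, local $n$-flatness, and $D=n$ are equivalent. This includes the companion result for the line [PW, Corollary 4.9].

2. The left side of (1) is at most $g(\varepsilon)/2\le\int_{\varepsilon/2}^{\varepsilon}P_F(t)\,t^{-2}\,dt$. Multiplying by $\varepsilon^s$ and summing over dyadic $\varepsilon$ gives $a_0(F)\le a_1(F)$ for every nonempty compact $F\subset\mathbb R^2$. This answers a question in [PW, Section 7].

## Appendix: derivation of (F3) and (F4)

Fact (F3) also appears, up to a constant, in the proof of [RZ2, Lemma 4.1].

Fix $0<h<\min(t,\operatorname{reach}A)$. By [Fe, Theorem 4.8], $\Sigma=\partial A_h$ is a compact $C^1$ curve whose unit normal $\nu$, pointing away from $A$, is Lipschitz. The nearest-point map $p(y)=y-h\nu(y)$ takes $\Sigma$ onto $\Gamma_t(F)$, and its fibre over $x$ corresponds to the unit normals of $A$ at $x$. The normal cone is convex, and it contains no line because the boundary is Lipschitz. So each fibre is a point or a circular arc.

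Let $\ell$ be arc length on $\Sigma$, and write $d\nu/d\ell=\kappa\,dy/d\ell$. The parametrization $p(y)+\rho\,\nu(y)$, $0<\rho\le h$, of $A_h\setminus A$ has Jacobian $(1-h\kappa)+\rho\kappa$. Compare coefficients with the local Steiner formula, which defines the curvature measures. For Borel sets $X$, this gives

$$\mathcal H^1(\Gamma_t(F)\cap X)=\int_{p^{-1}X}(1-h\kappa)\,d\ell,\qquad2\pi C_0(F_t,X)=-\int_{p^{-1}X}\kappa\,d\ell.$$

**(F3).** It suffices to show that $-t\kappa\le1-h\kappa$ almost everywhere. On an arc fibre $\kappa=1/h$, and the inequality is clear.

Otherwise $\nu(y)$ is the only unit normal of $A$ at $x=p(y)$. The direction from $x$ to a nearest point of $F$ is such a normal, so that point is $q=x+t\nu(y)$. The open disc of radius $t-h$ about $q$ misses $A_h$ and has $y$ on its boundary. Hence $\kappa(y)\ge-1/(t-h)$ wherever $\kappa(y)$ exists. This is the required inequality.

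**(F4).** A locally straight boundary carries no curvature, by locality. Conversely, let $C_0^{\rm var}(F_t,W)=0$. There is no arc fibre over $W$, since it would give an atom. So $p$ is a homeomorphism over $W$, and $\kappa=0$ almost everywhere on $p^{-1}W$. Thus $\nu$ is locally constant there, and $\Gamma_t(F)\cap W$ is locally a translate of a straight piece of $\Sigma$. ∎
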